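\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\lik}{\operatorname{lik}}
\newcommand{\gps}{\gamma_{\mathrm{ps}}}
\newcommand{\DM}{D_{\cM}}
\newcommand{\Dinf}{D_{\cM}^{\inf}(Q,\cP)}

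\title{Optimal Sequential Testing of Markov Chains\\ from One Counting Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sethi, Sagar, Agrawal, Basu and Karthik determined how long it takes to reject
a composite hypothesis about a finite Markov chain. They proved a
non-asymptotic lower bound on the expected stopping time of every
$\alpha$-correct, power-one test, and showed that a generalized likelihood
ratio test attains it to first order as $\alpha\to0$. We give a short,
self-contained proof of both statements, for the same test and the same
threshold. One identity expresses the visit counts of the chain through a
martingale. The mean of this martingale gives the lower bound, and its second
moment gives the upper bound. No concentration inequality, good event or
semicontinuity argument is needed. The proof also yields a smaller additive
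constant in the lower bound, and an upper bound that holds for every $\alpha$
and every null class, with a remainder of order $\sqrt{\log(1/\alpha)}$.
\end{abstract}

\section{Introduction}

A sequential test reads data until it has enough evidence against a hypothesis.
For independent data, the time this takes is governed by a Kullback--Leibler
divergence \citep{wald45}. For Markovian data each state has its own
divergence, and the chain decides how often each state is seen. The analysis
must therefore control visit counts at a random time. When the null is
composite, it must do so for all null models at once.

Let $m\ge2$, and let $\cM$ be the set of transition matrices on
$[m]=\{1,\dots,m\}$. We observe a Markov chain $X_0,X_1,\dots$ with an arbitrary
initial law $\mu$ and an unknown transition matrix. The null and the
alternative are disjoint nonempty sets $\cP,\cQ\subset\cM$. As in
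\citet{sethi26}, the members of $\cQ$ are assumed ergodic. A test is a stopping
time $\tau$ of the observations, and stopping means rejecting $\cP$. It is
\emph{$\alpha$-correct} and has \emph{power one} if, for every $\mu$,
\[
\Prob_P[\tau<\infty]\le\alpha\quad(P\in\cP),
\qquad\qquad
\Prob_Q[\tau<\infty]=1\quad(Q\in\cQ),
\]
respectively. The main result of \citet{sethi26} has two halves, their
Theorems~3.3 and~4.1. For compact $\cP$, they say together that the least
possible $\E_Q[\tau]$ is $\log(1/\alpha)/\Dinf$ to first order, and that one
test achieves this for all $Q$. Here $\Dinf$ is the stationary-weighted
divergence from $Q$ to $\cP$ (Definition~\ref{def:D}).

\subsection{Contributions}

\begin{enumerate}[leftmargin=*]
\item \textbf{One identity for both bounds.}
The original upper bound rests on a good event. Its failure probability is
controlled by a Bernstein inequality for Markov chains \citep{paulin15} and a
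deviation bound for the empirical transition matrix \citep{wolfer19}. The event
is then shrunk using two applications of Berge's maximum theorem. We remove all
of these steps. The only fact about fluctuations that we use is the
orthogonality of martingale increments, applied to the identity that also
proves the lower bound (Proposition~\ref{prop:count}).

\item \textbf{Uniformity over the null by subtraction.}
We subtract from the transition counts the largest multiple of the stationary
flow that they contain. The remainder is nonnegative, and log-likelihood ratios
are bounded below. This bounds the test statistic on every path, for any null
class (Lemma~\ref{lem:path}).

\item \textbf{Stronger statements.}
Theorem~\ref{thm:lower} contains the original lower bound and improves its
additive constant. Theorem~\ref{thm:upper} contains the original upper bound,
is non-asymptotic, and does not assume that $\cP$ is compact.
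\end{enumerate}

Beyond linear algebra and the basic convergence theorem for ergodic chains, the
proofs use only elementary inequalities. No result of the works discussed next
is invoked.

\subsection{Related Works}

\textbf{Sequential testing.}
The test, its threshold and the form of the lower bound are due to
\citet{sethi26}, whose proof is the only earlier one we know. Before them,
\citet{fields25} treated a simple Markov null. Both papers use the Markov
version of Wald's identity from \citet{moustakides99}. Our lower bound keeps
this route and Wald's change of measure. It differs in how the correction term
is bounded. For independent data see \citet{agrawal25} and \citet{degenne26};
the latter identify the optimal rate for every null on a finite alphabet.
Bounding a generalized likelihood ratio below by its value at the true
parameter, and then applying Wald's identity, is an old device
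\citep{lorden73,shin20}. For a two-state change detection problem,
\citet{saha26} use the Poisson equation to obtain exponential concentration of
transition counts.

\textbf{Transition counts.}
The balance between entries to and exits from a state, and the centered counts
$N_{xy}-N_xQ(x,y)$, are classical \citep{whittle55,billingsley61}. So are the
expected balance at a stopping time \citep{pitman77} and the fundamental matrix
\citep{kemeny60}. Proposition~\ref{prop:count} assembles these facts. The
blocking argument in Proposition~\ref{prop:Z} follows \citet{paulin15}. We do
not know an earlier use of the subtraction in Lemma~\ref{lem:path} for this
purpose.

\textbf{Mixtures and coding.}
\citet{sethi26} obtain $\alpha$-correctness from the Dirichlet mixture
martingale of \citet{jonsson20} and \citet{almarjani21}. We use the same mixture
and the same two combinatorial estimates. Writing the mixture as Laplace's rule
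of succession, as is usual in universal coding \citep{csiszar04}, reduces the
argument to a comparison of path probabilities.

\textbf{Paper organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:lower}
and~\ref{sec:upper} state the lower and upper bounds, and
Section~\ref{sec:disc} concludes. Appendices~\ref{app:lower}
and~\ref{app:upper} contain the complete proofs.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.}
Distributions are row vectors and functions are column vectors. The all-ones
column is $\one$, and $e_x$ is the unit row vector at $x$. For a matrix $A$, let
$|A|:=\sum_{x,y}|A(x,y)|$. We put $\ell:=\log(1/\alpha)$ and use the conventions
$0\cdot\infty=0$, $1/\infty=0$ and $1/0=\infty$.

\textbf{Counts and likelihoods.}
Let $N_{xy}(t)$ be the number of $s\in\{1,\dots,t\}$ with
$(X_{s-1},X_s)=(x,y)$. Let $N_x(t):=\sum_yN_{xy}(t)$, and let $N(t)$ be the row
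vector of the $N_x(t)$. The likelihood of $P\in\cM$ is
\[
\lik_t(P):=\prod_{x,y}P(x,y)^{N_{xy}(t)}.
\]
It is maximized by the empirical matrix $\widehat Q_t(x,y):=N_{xy}(t)/N_x(t)$,
whose rows with $N_x(t)=0$ are taken to be uniform.

\textbf{The alternative.}
Fix $Q\in\cQ$, with stationary law $\pi$ and $\pi_*:=\min_x\pi_x>0$. Let
$\cE:=\{(x,y):Q(x,y)>0\}$. Under $Q$, almost surely, every transition lies in
$\cE$ and
\[
\Lambda_t(P):=\log\frac{\lik_t(Q)}{\lik_t(P)}
=\sum_{(x,y)\in\cE}N_{xy}(t)\log\frac{Q(x,y)}{P(x,y)}\in(-\infty,\infty].
\]
We write $Q\ll P$ if $P$ is positive on $\cE$.

\textbf{Fundamental matrix.}
With $\Pi:=\one\pi$, let $Z:=\sum_{n\ge0}(Q^n-\Pi)$. The series converges
geometrically because $Q$ is ergodic, and telescoping gives
\begin{equation}\label{eq:Z}
(I-Q)Z=I-\Pi .
\end{equation}
Thus $\omega_{Q,f}:=Zf$ solves the Poisson equation
$(I-Q)\omega=f-(\pi f)\one$. It is the solution used by \citet{sethi26}.

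\textbf{Spectral properties.}
Let $Q^*(x,y):=\pi_yQ(y,x)/\pi_x$ be the adjoint of $Q$ in $L^2(\pi)$, and let
$\lambda_2$ denote the second largest eigenvalue, counted with multiplicity.
The pseudo-spectral gap \citep{paulin15} is
\[
\gps:=\max_{k\ge1}\frac{1-\lambda_2\bigl((Q^*)^kQ^k\bigr)}{k}\in(0,1].
\]
The constant in the original lower bound is $C_Q:=2$ if $\gps=1$, and otherwise
\[
C_Q:=\frac{(1-\gps)^{-1/(2\gps)}}{\sqrt{\pi_*}\,\bigl(1-\sqrt{1-\gps}\bigr)} .
\]

\section{Instance-dependent Lower Bound}\label{sec:lower}

We begin with the two facts that both bounds use. The first concerns the matrix
of centered counts,
\[
M_t(x,y):=N_{xy}(t)-N_x(t)\,Q(x,y).
\]

\begin{proposition}[Counting identity]\label{prop:count}
On every path and for every $t\ge0$,
\begin{equation}\label{eq:count}
N(t)=t\,\pi+\bigl(e_{X_0}-e_{X_t}+\one^\top M_t\bigr)Z .
\end{equation}
For every stopping time $\sigma$ with $\E_Q[\sigma]<\infty$,
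\begin{equation}\label{eq:wald}
\E_Q[M_\sigma]=0
\qquad\text{and}\qquad
\E_Q|M_\sigma|\le m\sqrt{\E_Q[\sigma]} .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:Z}
Let $\kappa:=2/(\gps\pi_*)$. Then $|Z(x,y)|\le\kappa\,\pi_y$ for all $x,y$, and
$\kappa\le C_Q/\pi_*$.
\end{proposition}

\begin{definition}[Stationary-weighted divergence]\label{def:D}
For $P\in\cM$, let $f_P(x):=\KL\bigl(Q(x,\cdot),P(x,\cdot)\bigr)\in[0,\infty]$,
and set
\[
\DM(Q,P):=\pi f_P,\qquad \Dinf:=\inf_{P\in\cP}\DM(Q,P).
\]
\end{definition}

Note that $\DM(Q,P)$ is positive for $P\ne Q$, and is finite exactly when
$Q\ll P$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\alpha\in(0,1)$, let $Q\in\cQ$, and let $\tau$ be an $\alpha$-correct,
power-one test. For every $P\in\cP$ with $Q\ll P$,
\begin{equation}\label{eq:lb1}
\E_Q[\tau]\ge
\frac{\log(1/\alpha)-\E_Q\bigl[\omega_{Q,f_P}(X_0)-\omega_{Q,f_P}(X_\tau)\bigr]}
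{\DM(Q,P)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:lb2}
\E_Q[\tau]
\ge\left(\frac{\log(1/\alpha)}{\Dinf}-\frac{4}{\gps\pi_*}\right)^{+}
\ge\left(\frac{\log(1/\alpha)}{\Dinf}-\frac{2C_Q}{\pi_*}\right)^{+}.
\end{equation}
\end{theorem}

\paragraph{Proof sketch.}
A change of measure gives $\ell\le\E_Q[N(\tau)]f_P$. Taking expectations in
\eqref{eq:count} turns this into \eqref{eq:lb1}. Since $f_P\ge0$,
Proposition~\ref{prop:Z} bounds the correction by $2\kappa\DM(Q,P)$, which
gives \eqref{eq:lb2}. See Appendix~\ref{app:lower}.

\medskip
Inequality \eqref{eq:lb1} and the outer inequality in \eqref{eq:lb2} make up
Theorem~3.3 of \citet{sethi26}.

\section{Algorithm Design and Optimality}\label{sec:upper}

Algorithm~1 of \citet{sethi26} is the stopping time
$\tau_\alpha:=\inf\{t\ge1:L_t\ge\beta_t\}$, where
\begin{align*}
L_t&:=\inf_{P\in\cP}\sum_{x}N_x(t)\,
\KL\bigl(\widehat Q_t(x,\cdot),P(x,\cdot)\bigr)
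=\inf_{P\in\cP}\log\frac{\lik_t(\widehat Q_t)}{\lik_t(P)},\\
\beta_t&:=\log(1/\alpha)+(m-1)\psi_t,
\qquad
\psi_t:=\sum_x\log\left(e\Bigl(1+\frac{N_x(t)}{m-1}\Bigr)\right).
\end{align*}
We call $\theta_{xy}:=\pi_xQ(x,y)$ the stationary flow. It is a probability
distribution on $\cE$. The following constants depend on $Q$ alone:
\[
\theta_*:=\min_{(x,y)\in\cE}\theta_{xy},\quad
h:=\log\frac1{\theta_*},\quad
B:=\kappa+\frac1{\theta_*},\quad
c_Q:=2m^2+(m+4)(1+h)B .
\]

\begin{theorem}[Optimality]\label{thm:upper}
For every nonempty $\cP\subset\cM$ and every $\alpha\in(0,1)$, the test
$\tau_\alpha$ is $\alpha$-correct. For every $Q\in\cQ$, writing $D:=\Dinf$,
\begin{equation}\label{eq:ub}
\sqrt{\E_Q[\tau_\alpha]}\le\sqrt{\frac{\log(1/\alpha)}{D}}
+c_Q\Bigl(1+\frac1D\Bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:limsup}
\limsup_{\alpha\to0}\frac{\E_Q[\tau_\alpha]}{\log(1/\alpha)}\le\frac1{\Dinf}.
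\end{equation}
If $\cP$ is compact, then $D>0$ for all $Q\in\cQ$, and $\tau_\alpha$ has power
one.
\end{theorem}

Correctness and \eqref{eq:limsup}, for compact $\cP$, make up Theorem~4.1 of
\citet{sethi26}. The bound \eqref{eq:ub} comes from the next lemma, in which the
null enters only through the number $d$.

\begin{lemma}[Pathwise growth of the statistic]\label{lem:path}
Let $d$ be finite with $0<d\le\Dinf$. Almost surely under $Q$, for all $t\ge0$,
\[
L_t\ge d\,t-(d+h)\,B\,\bigl(2+|M_t|\bigr).
\]
\end{lemma}

\paragraph{Proof sketch for Theorem~\ref{thm:upper}.}
A path on which the test stops is at least $1/\alpha$ times as likely under
Laplace's rule as under any null matrix. This gives correctness. One step before
stopping we have $L_t<\beta_t$. Lemma~\ref{lem:path} and \eqref{eq:wald} turn
this into a quadratic inequality for the square root of the (truncated) mean
stopping time. See Appendix~\ref{app:upper}.

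\begin{remark}
For compact $\cP$ and $D<\infty$, the two theorems show that
$\E_Q[\tau_\alpha]$ is within $O(\sqrt{\log(1/\alpha)})$ of the least expected
stopping time of any $\alpha$-correct, power-one test. They also give this
rate in the applications of \citet{sethi26} to MCMC samplers and linear MDPs.
\end{remark}

\section{Discussion and Future Works}\label{sec:disc}

Both halves of the theorem follow from \eqref{eq:count}, evaluated at the
stopping time. The two-sided extension and the Pinsker-type inequality of
\citet{sethi26} are separate results, which we have not revisited.

We have not optimized $c_Q$. Its dependence on $\theta_*$ ties the argument to
finite state spaces. The remainders in \eqref{eq:lb2} and \eqref{eq:ub} also
differ in order. Square-root terms are known to arise in multihypothesis
testing when several hypotheses are equally close to the truth
\citep{dragalin00}. It would be interesting to determine which Markov nulls
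force such a term.

\appendix

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

\subsection{The Counting Identity}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Count the visits to $y$ at times $0,\dots,t$ by arrivals and by departures:
\[
\I\{X_0=y\}+\sum_xN_{xy}(t)=N_y(t)+\I\{X_t=y\}.
\]
Substituting $N_{xy}(t)=N_x(t)Q(x,y)+M_t(x,y)$ gives
$N(t)(I-Q)=e_{X_0}-e_{X_t}+\one^\top M_t$. Multiply on the right by $Z$, and use
\eqref{eq:Z} and $N(t)\Pi=t\pi$. This proves \eqref{eq:count}.

Row $X_{s-1}$ of the increment $M_s-M_{s-1}$ is $e_{X_s}-Q(X_{s-1},\cdot)$, and
its other rows are zero. Given $X_0,\dots,X_{s-1}$, the increment therefore has
mean zero under $Q$, and its squared Euclidean norm has mean
$1-\sum_yQ(X_{s-1},y)^2\le1$. Hence
\[
M_\sigma=\sum_{s\ge1}\I\{\sigma\ge s\}\,(M_s-M_{s-1})
\]
is a sum of centered orthogonal terms, whose squared $L^2$ norms total at most
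$\sum_{s\ge1}\Prob_Q[\sigma\ge s]=\E_Q[\sigma]$. So $\E_Q[M_\sigma]=0$ and
$\E_Q\sum_{x,y}M_\sigma(x,y)^2\le\E_Q[\sigma]$. The Cauchy--Schwarz inequality
gives \eqref{eq:wald}.
\end{proof}

\subsection{Bounding the Fundamental Matrix}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
Let $a_n:=\|Q^n-\Pi\|$, the operator norm on $L^2(\pi)$. Then $a_0=1$. For
$n\ge1$ we have $(Q^n-\Pi)^*(Q^n-\Pi)=(Q^*)^nQ^n-\Pi$, and so
$a_n^2=\lambda_2((Q^*)^nQ^n)\le1$. Let $k$ attain the maximum defining $\gps$,
so that $1-a_k^2=k\gps$. From $Q^{jk+r}-\Pi=(Q^k-\Pi)^j(Q^r-\Pi)$ we get
$a_{jk+r}\le a_k^{\,j}$. Therefore
\[
\|Z\|\le\sum_{n\ge0}a_n\le\frac{k}{1-a_k}\le\frac{2k}{1-a_k^2}=\frac2{\gps}.
\]
Pairing $Z$ with the indicators of $x$ and $y$ gives
$\pi_x|Z(x,y)|\le\|Z\|\sqrt{\pi_x\pi_y}$. Hence
$|Z(x,y)|/\pi_y\le\|Z\|/\pi_*\le\kappa$.

It remains to check that $C_Q\ge2/\gps$. This is an equality when $\gps=1$.
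Otherwise it follows from $(1-\gps)^{-1/(2\gps)}\ge\sqrt e$, $\pi_*\le1/2$ and
$1-\sqrt{1-\gps}\le\gps$, since $\sqrt{2e}>2$.
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\E_Q[\tau]<\infty$. Let $P\in\cP$ with $Q\ll P$. Sum over
the finite paths that have positive probability under $Q$ and at whose end
$\tau$ stops, and then apply Jensen's inequality:
\[
\alpha\ge\Prob_P[\tau<\infty]\ge\E_Q\bigl[e^{-\Lambda_\tau(P)}\bigr]
\ge e^{-\E_Q[\Lambda_\tau(P)]}.
\]
Since $\E_Q[M_\tau]=0$, we have $\E_Q[N_{xy}(\tau)]=\E_Q[N_x(\tau)]\,Q(x,y)$.
Together with \eqref{eq:count}, this gives
\[
\ell\le\E_Q[\Lambda_\tau(P)]=\E_Q[N(\tau)]\,f_P
=\E_Q[\tau]\,\DM(Q,P)+\E_Q\bigl[(Zf_P)(X_0)-(Zf_P)(X_\tau)\bigr],
\]
which is \eqref{eq:lb1}. As $f_P\ge0$, Proposition~\ref{prop:Z} gives
$|(Zf_P)(x)|\le\kappa\,\pi f_P=\kappa\DM(Q,P)$ for every $x$. Thus
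\[
\ell\le\bigl(\E_Q[\tau]+2\kappa\bigr)\DM(Q,P).
\]
This also holds when $Q\not\ll P$, because the right side is then infinite.
Taking the infimum over $P\in\cP$ and using $\kappa\le C_Q/\pi_*$ proves
\eqref{eq:lb2}.
\end{proof}

\section{Proofs for Section~\ref{sec:upper}}\label{app:upper}

\subsection{Pathwise Growth of the Statistic}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $S:=\min_{(x,y)\in\cE}N_{xy}(t)/\theta_{xy}\ge0$. The residuals
$N_{xy}(t)-S\theta_{xy}$ are nonnegative on $\cE$, and they sum to $t-S$. Also
$\log(Q(x,y)/P(x,y))\ge\log Q(x,y)\ge-h$ on $\cE$, for every $P$. So for every
$P\in\cP$,
\[
\Lambda_t(P)=S\,\DM(Q,P)
+\sum_{(x,y)\in\cE}\bigl(N_{xy}(t)-S\theta_{xy}\bigr)\log\frac{Q(x,y)}{P(x,y)}
\;\ge\;Sd-(t-S)h .
\]
Since $\lik_t(\widehat Q_t)\ge\lik_t(Q)$, it follows that
\[
L_t\ge\inf_{P\in\cP}\Lambda_t(P)\ge d\,t-(d+h)(t-S).
\]
It remains to bound $t-S$. By \eqref{eq:count} and Proposition~\ref{prop:Z},
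$N_x(t)/\pi_x\ge t-\kappa(2+|M_t|)$. Hence, for $(x,y)\in\cE$,
\[
\frac{N_{xy}(t)}{\theta_{xy}}
=\frac{N_x(t)}{\pi_x}+\frac{M_t(x,y)}{\theta_{xy}}
\ge t-B\bigl(2+|M_t|\bigr).
\]
That is, $t-S\le B(2+|M_t|)$.
\end{proof}

\subsection{Proof of Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{Correctness.}
Let $\Prob_{\mathrm L}$ be the law of the process that starts from $\mu$ and
follows Laplace's rule: if $X_s=x$, then $X_{s+1}=y$ with probability
$(N_{xy}(s)+1)/(N_x(s)+m)$. Along a path with $t$ transitions, these
probabilities multiply to
\[
R_t=\prod_x\frac{(m-1)!\,\prod_yN_{xy}!}{(N_x+m-1)!}
=\prod_x\binom{N_x+m-1}{m-1}^{-1}\frac{\prod_yN_{xy}!}{N_x!},
\]
where all counts are taken at time $t$. A multinomial probability is at most
one, so $\prod_yN_{xy}!/N_x!\ge\prod_y\widehat Q_t(x,y)^{N_{xy}}$. With
$\binom ab\le(ea/b)^b$, this gives
$R_t\ge e^{-(m-1)\psi_t}\lik_t(\widehat Q_t)$. Hence, for $P\in\cP$, every path
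with $\tau_\alpha=t$ satisfies
\[
\lik_t(P)\le e^{-\beta_t}\lik_t(\widehat Q_t)\le\alpha R_t .
\]
Multiply by $\mu(X_0)$ and sum over these paths and over $t$. We obtain
$\Prob_P[\tau_\alpha<\infty]\le\alpha\,\Prob_{\mathrm L}[\tau_\alpha<\infty]
\le\alpha$.

\medskip
\textbf{Expected stopping time.}
There is nothing to prove if $D=0$. Otherwise fix a finite $d\in(0,D]$ and an
integer $n\ge1$. Put $\sigma:=\min(\tau_\alpha,n)$ and
$u:=\E_Q[\sigma]\in[1,n]$. The test has not stopped at time $\sigma-1$, and
$L_0=0$, so
\[
L_{\sigma-1}<\beta_{\sigma-1}\le\ell+m^2(1+\log\sigma)\le\ell+2m^2\sqrt\sigma .
\]
Apply Lemma~\ref{lem:path} at $t=\sigma-1$, and use
$|M_{\sigma-1}|\le|M_\sigma|+2$:
\[
d\,\sigma\le\ell+d+2m^2\sqrt\sigma+(d+h)\,B\,\bigl(4+|M_\sigma|\bigr).
\]
Now take expectations. We have $\E_Q\sqrt\sigma\le\sqrt u$ by Jensen's
inequality, $\E_Q|M_\sigma|\le m\sqrt u$ by \eqref{eq:wald}, and
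$1\le\sqrt u$. Therefore
\[
d\,u\le\ell+\bigl[d+2m^2+(m+4)(d+h)B\bigr]\sqrt u
\le\ell+c_Q(1+d)\sqrt u .
\]
Solving this quadratic inequality gives $\sqrt u\le\sqrt{\ell/d}+c_Q(1+1/d)$.
Let $n\to\infty$, by monotone convergence, and then let $d\uparrow D$. This
proves \eqref{eq:ub}. Squaring and dividing by $\ell$ proves \eqref{eq:limsup}.

\medskip
\textbf{Power one.}
Pinsker's inequality gives
$\DM(Q,P)\ge\frac{\pi_*}{2}\max_x\|Q(x,\cdot)-P(x,\cdot)\|_1^2$. If $\cP$ is
compact, then $Q\notin\cP$ is at a positive distance from $\cP$, so $D>0$. By
\eqref{eq:ub}, $\tau_\alpha$ then has finite mean under $Q$.
\end{proof}

\end{document}
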